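\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\gS}{g_{\scriptscriptstyle\mathbb{S}}}
\newcommand{\kI}{k_{\scriptscriptstyle I}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[The Penrose inequality beyond spherical symmetry]{The Penrose inequality beyond spherical symmetry in Gauss-Bonnet and Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp spacetime Penrose inequality, with charge and cosmological constant, in Lovelock gravity of any order for a class of shear-free initial data without symmetry. We also show that shear destroys the Gauss-Bonnet inequality. It fails arbitrarily close to the static black holes, and there are data with non-negative energy density, an outermost minimal boundary, arbitrarily small curvature and negative mass.
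\end{abstract}

\maketitle

\section{Introduction}
\noindent Penrose \cite{Penrose} argued from cosmic censorship that the mass of a spacetime containing a black hole is at least that of the static black hole with the same horizon area. The same comparison can be made in any theory of gravity that has static black holes. Kunduri, Margalef-Bentabol and Muth \cite{KMM} proved it, with rigidity, for spherically symmetric initial data in the Einstein-Maxwell and Gauss-Bonnet theories. This paper studies what happens when the symmetry is removed.

We consider smooth initial data $(M,g,k)$ of dimension $n\geq3$ and put $d=n-1$. The unit sphere $(\mathbb{S}^d,\gS)$ has volume $\omega_d$. A hypersurface $\Sigma\subset M$ with outward unit normal $\nu$ and mean curvature $H$ is a marginally outer trapped surface (MOTS) if $H+\tr_\Sigma k=0$, and is \emph{untrapped} if $H>|\tr_\Sigma k|$. The horizon is $\partial M$, and its \emph{area radius} $\rho$ is defined by $|\partial M|=\omega_d\rho^d$.

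\subsection{Asymptotically flat and asymptotically AdS cases}\mbox{}\vspace{.5ex}

\noindent Set $\psi_\infty=0$ in the flat case and $\psi_\infty=-1$ in the AdS case. The reference metric is
\[
g_\infty=\frac{\td r^2}{v_\infty^2}+r^2\gS,\qquad v_\infty=\sqrt{1-\psi_\infty r^2}.
\]
Let $\hat g=g-g_\infty$. In the flat case we require $\hat g=O_2(r^{-\kappa})$ and $k=O_1(r^{-\kappa-1})$ with $\kappa>(n-2)/2$. In the AdS case we require $\hat g=O_2(r^{-\kappa})$ and $k=O_1(r^{-\kappa})$ with $\kappa>n/2$. The ADM energy $E_{\mathrm{ADM}}$ and the hyperbolic energy $E_{\mathrm{hyp}}$ \cite{CN} are both given by
\begin{equation}\label{energy}
\frac{1}{2d\,\omega_d}\lim_{r\to\infty}\int_{\mathbb{S}^d_r}\big[v_\infty(\dv\hat g-\td\tr\hat g)+(\tr\hat g)\,\td v_\infty-\hat g(\nabla v_\infty,\cdot)\big](\nu),
\end{equation}
where every operation refers to $g_\infty$ and the limit is assumed to exist.

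In general relativity the time-symmetric, asymptotically flat inequality holds without symmetry, by work of Huisken-Ilmanen \cite{HI}, Bray \cite{Bray}, Bray-Lee \cite{BL} and Bi-Zhu \cite{BZ}. Spacetime versions for $n=3$, with charge or with AdS asymptotics, have recently been announced \cite{OAI}. We use none of these results.

\subsection{Shear-free Lovelock-Maxwell initial data}\mbox{}\vspace{.5ex}

\noindent A Lovelock theory \cite{Lovelock} is described by its Wheeler polynomial \cite{Wheeler}
\[
W(\psi)=\sum_{0\leq 2j\leq n}\alpha_j\psi^j,\qquad \alpha_1=1,\qquad W(\psi_\infty)=0.
\]
Gauss-Bonnet gravity with coupling $\alpha$ has $W=\ell^{-2}+\psi+\widetilde\alpha\psi^2$, where $\widetilde\alpha=(n-2)(n-3)\alpha$. The static solution of mass $\cE$ and charge $q$ is \cite{BD,Wheeler,MWR}
\begin{equation}\label{static}
-V\td t^2+\frac{\td r^2}{V}+r^2\gS,\qquad V=1-r^2\psi,\qquad W(\psi)=\frac{2\cE}{r^n}-\frac{q^2}{r^{2n-2}},
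\end{equation}
with $\psi\to\psi_\infty$ as $r\to\infty$. For general data we put $\cE=E_{\mathrm{ADM}}$ in the flat case and $\cE=W'(-1)E_{\mathrm{hyp}}$ in the AdS case. Lemma \ref{limit} shows that this agrees with \eqref{static}.

Besides \cite{KMM}, mass inequalities in these theories were obtained for warped product spacetimes by Maeda-Willison-Ray \cite[Proposition 5]{MWR} and Ohashi-Nozawa \cite{ON}, using the quasi-local mass of Maeda-Nozawa \cite{MN}. Without symmetry, Ge-Wang-Wu \cite[Theorem 2.6]{GWW} proved the Gauss-Bonnet inequality for time-symmetric, asymptotically flat graphs in $\mathbb{R}^{n+1}$ with convex horizon (see also \cite{LWX}). We treat the following class.

\begin{definition}\label{def:sf}
The data are \emph{shear-free} if $M=[0,\infty)\times\mathbb{S}^d$ and
\begin{equation}\label{ansatz}
g=N^2\td s^2+r(s)^2\gS,\qquad k=\kI\,\nu\otimes\nu+\nu\otimes S+S\otimes\nu+p\,r\gS .
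\end{equation}
Here $\nu=N\td s$, $r'>0$ for $s>0$, and $r$ is the radial coordinate of the asymptotic chart. The functions $N>0$, $\kI$, $p$ and the one-form $S$ on the leaves $\{s=\mathrm{const}\}$ may depend on all $n$ variables. We write
\[
v=\frac{r'}{N}=\frac{rH}{d},\qquad \psi=\frac{1-v^2+p^2}{r^2}.
\]
\end{definition}

Geometrically, the leaves are round spheres with vanishing null shears that move by inverse mean curvature flow. The metrics are the quasi-spherical metrics of Bartnik \cite{Bartnik} with zero shift.

\begin{theorem}\label{thm:PI}
Let $(M,g,k,E,B)$ be shear-free, asymptotically flat or hyperbolic data for a Lovelock-Maxwell theory, with uncharged matter obeying the dominant energy condition. Assume that
\begin{enumerate}[(i)]
\item $\partial M$ is a MOTS of area radius $\rho$, and the other leaves are untrapped;
\item $W'>0$ on $[\psi_\infty,\rho^{-2}]$;
\item on each interior leaf, either $\tr_\Sigma k/H$ is constant or $\dv_\Sigma(W'(\psi)S)=0$.
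\end{enumerate}
Then, with $q$ the electric charge \eqref{charge},
\begin{equation}\label{PI}
\cE\geq\frac12\Big[\sum_j\alpha_j\rho^{n-2j}+\frac{q^2}{\rho^{n-2}}\Big].
\end{equation}
Equality holds if and only if the interior of $M$ embeds as a spacelike hypersurface in the solution \eqref{static} of mass $\cE$ and charge $q$, with the leaves as spheres of symmetry.
\end{theorem}

Condition (iii) holds whenever $S=0$, and in particular in spherical symmetry. Condition (ii) holds for all the theories considered in \cite{KMM}, and it also allows negative couplings. The untrapped condition is the property of the outermost horizon that the proofs in \cite{KMM} use; compare \cite{BenDov}. Theorem \ref{thm:PI} therefore contains both inequalities of \cite{KMM}. In the Gauss-Bonnet-AdS case it bounds $(1-2\widetilde\alpha)E_{\mathrm{hyp}}$ instead of $E_{\mathrm{hyp}}$, and it is this stronger form that \eqref{static} saturates.

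Examples without symmetry are plentiful. Start from time-symmetric spherical data satisfying (i) and (ii) with positive matter density in a shell, and make any small perturbation of $N$, $\kI$ and $S$ supported there.

The proof follows the monotonicity argument of Geroch \cite{Geroch} and Jang \cite{Jang}, in the spacetime form found by Malec, Mars and Simon \cite{MMS} for general relativity with $n=3$. Condition (iii) is modelled on theirs. The new point is that the angular terms of every Lovelock order combine into the single identity \eqref{identity}.

\subsection{Gauss-Bonnet gravity with shear}\mbox{}\vspace{.5ex}

\noindent Ge, Wang and Wu conjectured that their inequality holds for general asymptotically flat manifolds \cite[Section 2]{GWW}. Yoshino \cite{Yoshino} tested it on time-symmetric Gauss-Bonnet data, together with the weaker bound $2\cE\geq\rho^{n-2}$ of general relativity, and found no violation. Our second result shows that both bounds are false, even when the curvature is arbitrarily small compared with $1/\alpha$.

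Call a metric on $[0,\infty)\times\mathbb{S}^d$, regarded as data with $k=E=B=0$, \emph{admissible} if it has the following properties. Its energy density is non-negative. Its boundary is minimal and all other leaves have $H>0$. Outside a compact set it is a static slice of \eqref{static} with $q=0$. By the maximum principle, $\partial M$ is then the only closed minimal hypersurface. Since $\dv\nu=H\geq0$, it also has the least area among enclosing hypersurfaces.

\begin{theorem}\label{thm:fail}
Let $n\geq4$ and write $\alpha_2=(n-2)(n-3)\alpha$.
\begin{enumerate}[(a)]
\item Suppose that $\alpha>0$, all $\alpha_j\geq0$, and $W'>0$ on $[\psi_\infty,\rho^{-2}]$. Then the slice of the static vacuum black hole of radius $\rho$, flat or AdS, is a $C^2_{\mathrm{loc}}$ limit of admissible metrics that have totally geodesic boundary of area radius $\rho$ and violate \eqref{PI}.
\item Suppose that $\psi_\infty=0$, $\alpha>0$ and $\varepsilon>0$. For all large $\rho$ there is an admissible metric with totally geodesic boundary of area radius $\rho$ such that
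\[
2E_{\mathrm{ADM}}\leq\rho^{n-2}-(1-\varepsilon)(n-2)\alpha\rho^{n-4},\qquad \sup|\mathrm{Rm}|\leq C\rho^{-1}.
\]
\item Suppose that $\psi_\infty=0$, $\alpha\neq0$ and $\tau\in(-\infty,1)$. For all large $\rho$ there is an admissible metric with boundary of area radius $\rho$ such that
\[
2E_{\mathrm{ADM}}=\tau\rho^{n-2},\qquad \sup|\mathrm{Rm}|\leq C\rho^{-1/2}.
\]
\end{enumerate}
The constants $C$ do not depend on $\rho$.
\end{theorem}

In (a) the leaves move by inverse mean curvature flow and their shear tends to zero uniformly. Thus Theorem \ref{thm:PI} does not survive arbitrarily small shear. In (b) the correction to the bound of general relativity has the opposite sign to the conjectured one. By (c), not even positivity of the mass holds outside an outermost minimal surface.

The examples contain matter and oscillate on lengths of order $\sqrt{|\alpha|}$ or less. We make no claim about vacuum data or about their time evolution.

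\section{The Lovelock-Maxwell theory}

\subsection{Equations of motion}\mbox{}\vspace{.5ex}

\noindent For an algebraic curvature tensor $\mathbf{D}$ in spacetime dimension $n+1$, define
\[
\cG_j(\mathbf{D})^a{}_b=-\frac{(n-2j)!}{2^{j+1}(n-2)!}\,\delta^{a\,c_1\cdots c_{2j}}_{b\,e_1\cdots e_{2j}}\,\mathbf{D}^{e_1e_2}{}_{c_1c_2}\cdots\mathbf{D}^{e_{2j-1}e_{2j}}{}_{c_{2j-1}c_{2j}} .
\]
Then $\cG_0=-\frac{nd}{2}\mathbf{g}$ and $\cG_1$ is the Einstein tensor. For a unit timelike vector $\nn$,
\begin{equation}\label{G2}
\cG_2(\mathbf{D})(\nn,\nn)=\frac{L_{\mathrm{GB}}(\mathbf{D}|_{\nn^\perp})}{2(n-2)(n-3)},\qquad L_{\mathrm{GB}}=|\mathrm{Rm}|^2-4|\Ric|^2+R^2 .
\end{equation}
The field equations are $\sum_j\alpha_j\cG_j(\mathbf{R})=8\pi\mathbf{T}$, where $\mathbf{R}$ is the Riemann tensor of $\mathbf{g}$.

Let $\mathbf{I}$ be the curvature tensor of constant curvature one. Contracting the Kronecker symbol with $j-i$ copies of $\mathbf{I}$ produces the factor $2^{j-i}(n-2i)!/(n-2j)!$. Hence $\cG_j(\psi\mathbf{I}+\mathbf{D})=\sum_i\binom ji\psi^{j-i}\cG_i(\mathbf{D})$, and
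\begin{equation}\label{taylor}
\sum_j\alpha_j\cG_j(\psi\mathbf{I}+\mathbf{D})=\sum_i\frac{W^{(i)}(\psi)}{i!}\,\cG_i(\mathbf{D}).
\end{equation}

\subsection{Initial value problem}\mbox{}\vspace{.5ex}

\noindent Let $\nn$ be the future unit normal of $M$ and $D$ the Levi-Civita connection of $g$. The constraints express $\mu=\mathbf{T}(\nn,\nn)$ and $J=\mathbf{T}(\nn,\cdot)|_{TM}$ through the field equations. They involve only the components
\begin{equation}\label{GC}
\mathbf{R}_{ijkl}=R_{ijkl}+k_{ik}k_{jl}-k_{il}k_{jk},\qquad \mathbf{R}_{ijk\nn}=D_ik_{jk}-D_jk_{ik},
\end{equation}
so they make sense for abstract initial data, with $\mathbf{R}_{\nn i\nn j}$ chosen arbitrarily. We regard the magnetic field $B$ as a closed two-form, with $|B|^2=\frac12B_{ij}B^{ij}$. Then $\dv_gE=0$ and
\begin{equation}\label{matter}
8\pi\mu=8\pi\hat\mu+|E|^2+|B|^2,\qquad 8\pi J_i=8\pi\hat J_i+2B_{ij}E^j .
\end{equation}
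The dominant energy condition for the uncharged matter is $\hat\mu\geq|\hat J|$.

\subsection{Shear-free initial data set}\mbox{}\vspace{.5ex}

\noindent From now on $\nabla$, $\dv$, $\Delta$ and the dot product refer to the leaf metric $\gamma=r^2\gS$, and $\langle f\rangle$ is the mean value of $f$ on a leaf. The charge
\begin{equation}\label{charge}
q=\sqrt{\frac{2}{d(d-1)}}\;r^d\langle E(\nu)\rangle
\end{equation}
is the same on all leaves.

\begin{lemma}\label{constraints}
For data of the form \eqref{ansatz}, put $X=(\nabla v-pS)/r$ and $Y=(\nabla p-vS)/r$. With $W$ and its derivatives evaluated at $\psi$,
\begin{align}
8\pi\mu&=\frac{nd}{2}W+W'\Big[\frac dr\big(p\kI-\nu(v)\big)-d\psi-\frac{\Delta N}{N}-|S|^2\Big]-2W''|X|^2,\label{ham}\\
8\pi J(\nu)&=W'\Big[\frac dr\big(v\kI-\nu(p)\big)+\dv S+2S\cdot\nabla\log N\Big]-2W''X\cdot Y.\label{mom}
\end{align}
\end{lemma}
\begin{proof}
The second fundamental forms of a leaf in the directions $\nu$ and $\nn$ are $(v/r)\gamma$ and $(p/r)\gamma$. Let $\mathbf{D}=\mathbf{R}-\psi\mathbf{I}$, and let capital indices be tangent to the leaf. The Gauss and Codazzi equations of the leaf, together with \eqref{GC}, give $\mathbf{D}_{ABCD}=0$ and
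\[
\mathbf{D}_{ABC\nu}=X_A\gamma_{BC}-X_B\gamma_{AC},\qquad \mathbf{D}_{ABC\nn}=Y_A\gamma_{BC}-Y_B\gamma_{AC}.
\]
In $\cG_i(\mathbf{D})(\nn,\nn)$ all summed indices are spatial, and $\nu$ occurs at most once above and once below. Every non-zero factor $\mathbf{D}$ needs an index $\nu$. The expression therefore vanishes for $i\geq3$, and for $i=2$ it involves only $\mathbf{D}_{ABC\nu}$. These components contribute $8(d-1)|X|^2$ to $|\mathrm{Rm}|^2$ and $2(d-1)^2|X|^2$ to $|\Ric|^2$. By \eqref{G2},
\[
\cG_2(\mathbf{D})(\nn,\nn)=-4|X|^2 .
\]
The same argument applies to $\nn_t=\cosh t\,\nn+\sinh t\,\nu$, with $X$ replaced by $\cosh t\,X+\sinh t\,Y$. Differentiating at $t=0$ gives $\cG_2(\mathbf{D})(\nn,\nu)=-4X\cdot Y$ and $\cG_i(\mathbf{D})(\nn,\nu)=0$ for $i\geq3$.

For $i=1$ we have
\[
\cG_1(\mathbf{D})(\nn,\nn)=\gamma^{AB}\mathbf{D}_{\nu A\nu B}=\Ric_g(\nu,\nu)+\frac dr\,p\kI-|S|^2-d\psi,
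\]
where $\Ric_g(\nu,\nu)=-\nu(H)-H^2/d-\Delta N/N=-(d/r)\nu(v)-\Delta N/N$. Finally, $D_\nu\nu=-\nabla\log N$ gives
\begin{align*}
\cG_1(\mathbf{D})(\nn,\nu)&=(\dv_gk-\td\tr_gk)(\nu)\\
&=H\Big(\kI-\frac pr\Big)-d\,\nu\Big(\frac pr\Big)+\dv S+2S\cdot\nabla\log N .
\end{align*}
Insert these values in \eqref{taylor} and use $\nu(r)=v$.
\end{proof}

The next lemma shows that the data cannot leave the branch selected at infinity.

\begin{lemma}\label{branch}
Under the hypotheses of Theorem \ref{thm:PI}, $W'(\psi)>0$ on $M$.
\end{lemma}
\begin{proof}
By (i), $\psi\leq r^{-2}\leq\rho^{-2}$, with $\psi=\rho^{-2}$ on $\partial M$. If $W'$ has no zero below $\psi_\infty$, the claim follows from (ii). Otherwise let $\psi_*$ be the largest such zero. Then $W(\psi_*)<W(\psi_\infty)=0$ and $W''(\psi_*)\geq0$. At a point where $\psi=\psi_*$, equation \eqref{ham} would give $\mu<0$, contradicting \eqref{matter}. Since $M$ is connected, $\psi>\psi_*$ everywhere.
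\end{proof}

\subsection{Definition of the quasi-local mass and its properties}

\begin{definition}
The \emph{charged Lovelock-Hawking mass} of the leaf of radius $r$ is
\[
m(r)=\frac{r^n}{2}\big\langle W(\psi)\big\rangle+\frac{q^2}{2r^{n-2}} .
\]
\end{definition}
In spherical symmetry this reduces to the masses used in \cite{MN,MWR,KMM}. It is essential that $W$ is applied before averaging.

\subsubsection{Monotonicity}
In the interior of $M$ we use $r$ as a coordinate and write
\[
b=\frac pv=\frac{\tr_\Sigma k}{H}\in(-1,1),\qquad Z=W'(\psi),\qquad \Upsilon=\nabla\log v=-\nabla\log N .
\]
Let $E^\top$ denote the part of $E$ tangent to the leaves.

\begin{proposition}\label{mono}
Under the hypotheses of Theorem \ref{thm:PI},
\begin{multline}\label{mprime}
\frac{d}{r^d}\,m'(r)\geq\Big\langle(1-|b|)\big(8\pi\hat\mu+|E^\top|^2+|B|^2+Z|\Upsilon|^2+Z|S|^2\big)\Big\rangle\\
+\langle E(\nu)^2\rangle-\langle E(\nu)\rangle^2\geq0 .
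\end{multline}
\end{proposition}
\begin{proof}
Subtract $b$ times \eqref{mom} from \eqref{ham}. The terms with $\kI$ cancel. Since $\nu=v\partial_r$, the terms without $S$ or angular derivatives add up to
\[
\frac{nd}{2}W+dZ\Big[\frac{p\,\partial_rp-v\,\partial_rv}{r}-\psi\Big]=\frac{d}{2r^d}\,\partial_r\big(r^nW(\psi)\big).
\]
As $-\Delta N/N=\dv\Upsilon-|\Upsilon|^2$, the other terms containing $W'$ are
\[
Z\big[\dv\Upsilon-b\dv S-|\Upsilon|^2+2b\,S\cdot\Upsilon-|S|^2\big].
\]
For the terms containing $W''$, note that $vX-pY=-\frac r2\nabla\psi$. Hence
\[
-2W''X\cdot(X-bY)=\frac rv\,X\cdot\nabla Z=(\Upsilon-bS)\cdot\nabla Z .
\]
These terms complete the two divergences, and we obtain
\begin{equation}\label{identity}
\begin{split}
\frac{d}{2r^d}\,\partial_r\big(r^nW(\psi)\big)={}&8\pi\big(\mu-bJ(\nu)\big)+Z\big(|\Upsilon|^2-2b\,S\cdot\Upsilon+|S|^2\big)\\
&-\dv(Z\Upsilon)+b\dv(ZS).
\end{split}
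\end{equation}
The second line has mean zero by (iii). We have $Z>0$ by Lemma \ref{branch}, and the quadratic form multiplying $Z$ is at least $(1-|b|)(|\Upsilon|^2+|S|^2)$. From \eqref{matter} and $2|B(\nu,E)|\leq|B|^2+|E^\top|^2$,
\[
8\pi\big(\mu-bJ(\nu)\big)\geq E(\nu)^2+(1-|b|)\big(8\pi\hat\mu+|E^\top|^2+|B|^2\big).
\]
By \eqref{charge}, the derivative of $q^2/(2r^{n-2})$ is $-(r^d/d)\langle E(\nu)\rangle^2$. Averaging \eqref{identity} now gives \eqref{mprime}.
\end{proof}

\subsubsection{Asymptotic limit}
\begin{lemma}\label{limit}
$m(r)\to\cE$ as $r\to\infty$.
\end{lemma}
\begin{proof}
We have $\hat g=f\,\td r^2/v_\infty^2$ with $f=v_\infty^2/v^2-1=O(r^{-\kappa})$. The radial derivatives of $f$ cancel in \eqref{energy}, as do the last two terms there, and the integrand equals $d\,v_\infty^2f/r$. The energy \eqref{energy} is thus the limit of $\frac12r^{n-2}v_\infty^2\langle f\rangle$. In both cases the decay conditions give
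\[
\psi-\psi_\infty=\frac{v_\infty^2f}{r^2(1+f)}+\frac{p^2}{r^2}=\frac{v_\infty^2f}{r^2}+o(r^{-n}),\qquad(\psi-\psi_\infty)^2=o(r^{-n}).
\]
Therefore $r^nW(\psi)=W'(\psi_\infty)r^{n-2}v_\infty^2f+o(1)$, which proves the claim.
\end{proof}

\subsection{Penrose inequality}
\begin{proof}[Proof of Theorem \ref{thm:PI}]
On $\partial M$ we have $v^2=p^2$, so $m(\rho)$ is the right side of \eqref{PI}. The function $m$ is continuous on $[\rho,\infty)$. Proposition \ref{mono} and Lemma \ref{limit} give $\cE\geq m(\rho)$.

Suppose that equality holds. Then $m'=0$, and \eqref{mprime} shows that $\hat\mu$, $\hat J$, $B$, $E^\top$, $S$ and $\nabla v$ vanish and that $E(\nu)$ is constant on each leaf. Identity \eqref{identity} now says that $r^nW(\psi)+q^2r^{2-n}$ is constant along each radial line. Its value on $\partial M$ is $2\cE$. By Lemma \ref{branch}, $W$ is injective on the range of $\psi$, so $\psi$ is the function of $r$ in \eqref{static}. Thus $v^2-p^2=V>0$ in the interior. Since the leaves are connected, $p$ also depends only on $r$. Equation \eqref{mom} gives $\kI=\partial_rp$.

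In \eqref{static} consider the graph $t=t(r)$ with $\td t/\td r=p/(vV)$. Its unit radial tangent and future unit normal are
\[
\nu=v\partial_r+\frac pV\partial_t,\qquad\nn=\frac vV\partial_t+p\,\partial_r .
\]
Its metric is therefore $g$, and the spherical part of its extrinsic curvature is $p\,r\gS$. Applying \eqref{mom} to the graph shows that the radial part is $\partial_rp=\kI$. The electric fields agree because both are radial and spherically symmetric with charge $q$.

Conversely, for data embedded as in the statement, $v^2-p^2=\mathbf{g}^{-1}(\td r,\td r)=V$. Hence $m\equiv\cE$, and equality holds.
\end{proof}

\section{The Gauss-Bonnet term in the presence of shear}
\noindent We now prove Theorem \ref{thm:fail}, so $n\geq4$ and $k=E=B=0$. The plan is to corrugate a spherically symmetric metric near its horizon without changing the area form of the leaves. The corrugation adds an effective energy density, which allows the symmetric metric to lose mass outwards.

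Averaging over short waves goes back to Isaacson \cite{Isaacson}, and small deformations that change the scalar curvature were used by Lohkamp \cite{Lohkamp}. Collars with fixed area form and adjusted lapse appear in Mantoulidis-Schoen \cite{MS}. The effect specific to Gauss-Bonnet gravity is the term $c(\varphi^2)''$ in \eqref{effective}.

\subsection{Radial equation}\mbox{}\vspace{.5ex}

\noindent For $\bar g=\td s^2+r(s)^2\gS$ we have $\psi=(1-r'^2)/r^2$, and \eqref{ham} gives
\begin{equation}\label{radial}
\frac{r''}{r}=\frac{nW(\psi)}{2W'(\psi)}-\psi-\frac{16\pi\mu[\bar g]}{2d\,W'(\psi)},\qquad
\big(r^nW(\psi)\big)'=\frac{r^dr'}{d}\,16\pi\mu[\bar g].
\end{equation}

\subsection{Corrugated initial data set}\mbox{}\vspace{.5ex}

\noindent Cover $\mathbb{S}^d$ by two stereographic charts, indexed by $j=1,2$. In each chart $\gS=\Omega^2|\td x|^2$. Since $d\geq3$, we may define
\[
\theta_j=a_jx^1,\qquad\xi_j=\td\theta_j,\qquad e_j=\frac{\Omega^2}{\sqrt2}\big((\td x^2)^2-(\td x^3)^2\big),
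\]
with constants $a_j>0$. With respect to $\gS$,
\begin{equation}\label{pol}
|e_j|=1,\qquad\tr e_j=0,\qquad e_j(\xi_j,\cdot)=0,\qquad e_j\cdot\operatorname{Hess}\theta_j=0 .
\end{equation}
The last identity holds because $\operatorname{Hess}x^1$ is a combination of $\gS$ and the symmetric product of $\td x^1$ and $\td\Omega$.

Take smooth functions $\widetilde\chi_j$, compactly supported in the charts, with $\sum\widetilde\chi_j^2=1$. Put $\chi_j=\widetilde\chi_j/|\xi_j|$, so that $\sum\chi_j^2|\xi_j|^2=1$. Choose $a_2/a_1$ so large that $|\xi_2|>|\xi_1|$ where the supports meet. Increasing $a_1$ and $a_2$ by a common factor makes $\sum\chi_j^2$ as small as we wish.

Fix $L>0$ and a profile $\varphi\in C^\infty_c([0,L))$, which need not vanish at $0$. Given $\lambda\geq1$ and $\rho,\sigma>0$, put $\delta=1/(\lambda\rho)$, $z=\lambda s$, and
\begin{equation}\label{corr}
\begin{gathered}
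T=\sum_j\chi_j\cos(\theta_j/\delta)\,e_j,\qquad h=\lambda^{-2}\varphi(z)\,T,\\
g=(1+\sigma^2\lambda^{-2}\eta)^2\td s^2+r(s)^2\gS(\exp(\sigma h)\,\cdot\,,\cdot).
\end{gathered}
\end{equation}
Here $h$ is viewed as an endomorphism by means of $\gS$. The function $\eta$ will be a trigonometric polynomial in $\theta_1/\delta$ and $\theta_2/\delta$ whose coefficients are fixed smooth functions of $(z,x)$. Since $\tr h=0$, the leaves have the same area form for $g$ as for $\bar g$. In particular, their mean curvature has the sign of $r'$.

\subsection{The effective energy density and its properties}\mbox{}\vspace{.5ex}

\noindent We consider sequences of parameters $\lambda,\rho,\sigma$ and functions $r$ such that
\begin{equation}\label{seq}
\sigma\to0,\qquad\frac{\delta^2}{\sigma}\to0,\qquad\frac r\rho\to1,\qquad\frac{r'}r\to0,\qquad\frac{r''}r\to K,
\end{equation}
uniformly on the layer $0\leq s\leq L/\lambda$, for some constant $K$. There are two regimes:
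\begin{enumerate}[(I)]
\item $\rho$ is fixed, $W'(\rho^{-2})>0$ and $\lambda\to\infty$;
\item $\psi_\infty=0$, $\lambda=1$, $\rho\to\infty$ and $K=0$.
\end{enumerate}
Define
\[
\psi_0=\lim\rho^{-2},\qquad\iota=\lim\lambda^{-2}\in\{0,1\},\qquad c=\frac{W''(\psi_0)}{4(n-2)(n-3)} .
\]
In regime (II), $c=\alpha/2$.

\begin{lemma}\label{key}
There is a choice of $\eta$, vanishing for $z\notin\operatorname{supp}\varphi$, such that uniformly on the layer
\begin{equation}\label{effective}
16\pi\big(\mu[g]-\mu[\bar g]\big)=\sigma^2\Big[c\,(\varphi^2)''-\frac\iota8\Big(\varphi^2+\varphi'^2\sum_j\chi_j^2\Big)+o(1)\Big].
\end{equation}
Primes on $\varphi$ denote derivatives with respect to $z$.
\end{lemma}
\begin{proof}
Each $\bar g$-derivative costs at most a factor $C\lambda$, so the $2$-jets of $h$ and $\lambda^{-2}\eta$ are uniformly bounded. The curvature of $\bar g$ is also bounded. The quantity $16\pi\mu$ is a fixed invariant polynomial $\Phi$ in the curvature tensor, so Taylor's theorem gives
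\[
16\pi\big(\mu[g]-\mu[\bar g]\big)=\sigma A_1+\sigma^2(A_2+A_3)+O(\sigma^3).
\]
Here $A_1$ and $A_2$ are the coefficients obtained when $\eta=0$, and $A_3$ is the linearization at $\bar g$ under the change $\lambda^{-2}\eta$ of the lapse.

\emph{The linear term.} The curvature of $\bar g$ is invariant under the orthogonal group of the tangent space to a leaf, and hence so is the differential of $\Phi$ at this curvature. Thus $A_1$ is a combination, with bounded coefficients, of the first variations of
\[
\Ric(\nu,\nu)=-\partial_sH-|\mathrm{II}|^2\qquad\text{and}\qquad R=R_\Sigma-2\partial_sH-H^2-|\mathrm{II}|^2,
\]
where $\mathrm{II}$ is the second fundamental form of the leaves. The mean curvature $H$ does not depend on $\sigma$, and $|\mathrm{II}|^2=H^2/d+O(\sigma^2)$. Only $R_\Sigma$ varies to first order. Since $T$ is trace-free and $\gS$ is Einstein, its variation is $(\lambda r)^{-2}\varphi\dv_{\gS}\dv_{\gS}T$.

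By \eqref{pol}, $\dv_{\gS}T=\sum_j\cos(\theta_j/\delta)\dv_{\gS}(\chi_je_j)$, and
\[
\xi_j\cdot\dv_{\gS}(\chi_je_j)=-\chi_j\,e_j\cdot\operatorname{Hess}\theta_j=0 .
\]
Therefore $\dv_{\gS}\dv_{\gS}T=O(1)$ and $\sigma A_1=O(\sigma\delta^2)=o(\sigma^2)$.

\emph{The quadratic term.} $A_2$ is a quadratic form in the $2$-jet of $h$, with coefficients polynomial in the curvature of $\bar g$. That curvature tends to $\psi_0\mathbf{I}+\mathbf{D}_0$, where $\mathbf{D}_0$ has only components of type $\nu A\nu B$. Near a given point use $z$ and $y$, where $\delta y$ are normal coordinates for $\gS$. Up to $o(1)$, the $2$-jet of $h$ at the point is that of a sum of two Euclidean plane waves
\[
\lambda^{-2}u_je_j,\qquad u_j=\chi_j\varphi(z)\cos(\xi_j\cdot y+\mathrm{const}),
\]
with $\chi_j,\xi_j,e_j$ frozen. The cross terms between the two waves oscillate with phases $(\theta_1\pm\theta_2)/\delta$ and contain the factor $\chi_1\chi_2$.

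Consider a single wave and drop the index $j$. Let $a,b$ be indices in the plane spanned by $\nu$ and $\xi$, and let $P,Q$ be indices orthogonal to that plane. The linearized curvature $\mathbf{D}_1$ has only the components $-\frac12(\partial_a\partial_bu)e_{PQ}$, of type $aPbQ$. Its Ricci tensor is $-\frac12(\tr\partial^2u)e$, which is trace-free. Hence
\begin{equation}\label{wave1}
L_{\mathrm{GB}}(\mathbf{D}_1)=|\partial^2u|^2-(\tr\partial^2u)^2=2\chi^2|\xi|^2\Big(\varphi'^2\sin^2\frac\theta\delta+\varphi\varphi''\cos^2\frac\theta\delta\Big).
\end{equation}
In regime (I), $h$ and its first derivatives tend to zero, so only the part of $\Phi(\psi_0\mathbf{I}+\mathbf{D}_0+\mathbf{D}_1)$ quadratic in $\mathbf{D}_1$ survives. By \eqref{G2} and \eqref{taylor}, this is $2cL_{\mathrm{GB}}(\mathbf{D}_1)$ plus terms containing $\mathbf{D}_0$. The latter vanish. Indeed, a factor $\mathbf{D}_0$ uses both available indices $\nu$. Each of the two factors $\mathbf{D}_1$ then needs an upper index along $\xi$, which antisymmetry forbids.

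In regime (II) the limiting background is flat. The quadratic part is $2cL_{\mathrm{GB}}(\mathbf{D}_1)$ plus the second order term of the scalar curvature. A metric of the form $g_{\mathbb{R}^2}+\sum_Pe^{2f_P}(\td y^P)^2$, with the $f_P$ defined on $\mathbb{R}^2$ and $\sum f_P=0$, has $R=-\sum|\partial f_P|^2$. Diagonalizing $e$, we find that this second order term is
\begin{equation}\label{wave2}
-\frac14|\partial u|^2=-\frac{\chi^2}4\Big(\varphi'^2\cos^2\frac\theta\delta+|\xi|^2\varphi^2\sin^2\frac\theta\delta\Big).
\end{equation}
Now separate the mean values in \eqref{wave1} and \eqref{wave2}, and use $\sum\chi_j^2|\xi_j|^2=1$. In both regimes,
\[
A_2=c(\varphi^2)''-\frac\iota8\Big(\varphi^2+\varphi'^2\sum_j\chi_j^2\Big)+\sum_\vartheta\Pi_\vartheta+o(1).
\]
Here $\vartheta$ runs over $2\theta_1$, $2\theta_2$ and $\theta_1\pm\theta_2$, and $\Pi_\vartheta$ is a combination of $\cos(\vartheta/\delta)$ and $\sin(\vartheta/\delta)$. Its coefficients are fixed smooth functions of $(z,x)$ that vanish for $z\notin\operatorname{supp}\varphi$. On their support $\td\vartheta\neq0$, by the choice of $a_2/a_1$.

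\emph{The lapse.} Linearize \eqref{ham} at $N=1$, with $v=r'/N$. The terms without angular derivatives of $\eta$ are $O\big(|r'|/(\lambda r)+|r''|/(\lambda^2r)\big)$, which tends to zero in both regimes. Therefore
\[
A_3=-2W'(\psi_0)\lambda^{-2}\Delta\eta+o(1).
\]
Choose
\[
\eta=-\sum_\vartheta\frac{\Pi_\vartheta}{2W'(\psi_0)|\td\vartheta|_{\gS}^2}.
\]
Up to $o(1)$, the operator $\lambda^{-2}\Delta$ multiplies each summand by $-|\td\vartheta|_{\gS}^2$. Thus $A_3=-\sum\Pi_\vartheta+o(1)$, and \eqref{effective} follows.
\end{proof}

We now choose $r$. Given $\varphi$, take $\beta>0$ and $\zeta\in C_c^\infty([0,L))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $\operatorname{supp}\varphi$. Then fix $a_1,a_2$ so that $\varphi'^2\sum\chi_j^2\leq4\beta$. Let $r$ solve \eqref{radial} with
\begin{equation}\label{source}
\begin{gathered}
r(0)=\rho,\qquad r'(0)=0,\qquad16\pi\mu[\bar g]=\sigma^2F(\lambda s),\\
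F=-c(\varphi^2)''+\frac\iota8\varphi^2+\beta\zeta .
\end{gathered}
\end{equation}
Denote by $2\cE$ the value of $r^nW(\psi)$ at $s=L/\lambda$. By \eqref{radial},
\begin{equation}\label{shift}
2\cE=\rho^nW(\rho^{-2})+\frac{\sigma^2}{d}\int_0^{L/\lambda}r^dr'F(\lambda s)\,\td s .
\end{equation}

\begin{proposition}\label{adm}
Assume \eqref{seq}, either in regime (I) with the hypotheses of Theorem \ref{thm:fail}(a) or in regime (II). Suppose that $r'>0$ on $(0,L/\lambda]$ and $2\cE<\rho^nW(\rho^{-2})$. Then, far enough along the sequence, $g$ is admissible, with mass $\cE$ and boundary of area radius $\rho$. If $\varphi'(0)=0$, the boundary is totally geodesic.
\end{proposition}
\begin{proof}
For $z\in\operatorname{supp}\varphi$, Lemma \ref{key} gives $16\pi\mu[g]\geq\sigma^2(\beta/2+o(1))>0$. Elsewhere $g=\bar g$ and $16\pi\mu[g]=\sigma^2\beta\zeta\geq0$.

Beyond the layer, $W(\psi)=2\cE/r^n$. As $r$ grows, $\psi$ moves monotonically towards $\psi_\infty$ inside an interval that contains $[\psi_\infty,\rho^{-2}]$ and on which $W'>0$. The function $r^nW(r^{-2})=\sum\alpha_jr^{n-2j}$ is increasing for $r\geq\rho$. In regime (I) this is because $\alpha_j\geq0$, and in regime (II) because $\rho$ is large. Hence $W(\psi)<W(r^{-2})$, so that $r'^2=1-r^2\psi>0$. The solution therefore exists for all $s$, and beyond the layer $g$ is the static slice of mass $\cE$.

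The statements about the leaves and the boundary follow from \eqref{corr} and $r'(0)=0$.
\end{proof}

\subsection{Failure of the Penrose inequality}
\begin{proof}[Proof of Theorem \ref{thm:fail}(a)]
Use regime (I) with $L=1$ and $\sigma=1/\lambda$. Then $c>0$ and $\iota=0$. Choose $\varphi=1$ near $0$. Integration by parts gives
\[
\int_0^1zF\,\td z=-c+\beta\int_0^1z\zeta\,\td z,
\]
which is negative if we take $\beta=c$. The width of the layer tends to zero, so \eqref{radial} gives \eqref{seq} with
\[
K=\frac{nW(\psi_0)}{2W'(\psi_0)}-\psi_0=\frac{1}{2W'(\psi_0)}\sum_j(n-2j)\alpha_j\psi_0^j>0 .
\]
In particular $r'=\rho Ks\,(1+o(1))$ on the layer. By \eqref{shift},
\[
2\cE-\rho^nW(\rho^{-2})=\frac{\sigma^2\rho^nK}{d\lambda^2}\Big(\int_0^1zF\,\td z+o(1)\Big)<0
\]
for large $\lambda$. Proposition \ref{adm} applies, and \eqref{PI} is violated.

The source in \eqref{source} tends to zero uniformly, so $\bar g$ converges in $C^2_{\mathrm{loc}}$ to the static slice. Finally, $g-\bar g=O(\sigma)$ in $C^2$.
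\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(b)]
Use regime (II) with $\sigma=1/\rho$, and write $\varphi^2=8d(d-1)U$. Then $F=d(d-1)(U-4\alpha U'')+\beta\zeta$. Near $\psi=0$,
\begin{equation}\label{small}
\frac{nW(\psi)}{2W'(\psi)}-\psi=\frac{n-2}{2}\psi+O(\psi^2).
\end{equation}
Apply continuous dependence to the equation satisfied by $\rho(r-\rho)$. This gives \eqref{seq} and $\rho r'\to w$ in $C^1([0,L])$, where $w(0)=0$ and
\[
w'=\frac{n-2}{2}-\frac F{2d}=\frac{n-2}{2}\,G[U]-\frac{\beta\zeta}{2d},\qquad G[U]=1-U+4\alpha U''.
\]
Since $F/d=n-2-2w'$, equation \eqref{shift} becomes
\begin{equation}\label{massb}
\begin{gathered}
2\cE=\rho^{n-2}+\big[(n-2)(n-3)\alpha+\mathcal{I}[w]+o(1)\big]\rho^{n-4},\\
\mathcal{I}[w]=(n-2)\int_0^Lw\,\td s-w(L)^2 .
\end{gathered}
\end{equation}

Take $\epsilon_0\in(0,1)$ with $(n-2)\epsilon_0^2<\varepsilon$, and consider first the even function
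\[
U_0(s)=\max\Big\{0,\;1-\epsilon_0\cosh\frac{s}{2\sqrt\alpha}\Big\}.
\]
Let $[-s_1,s_1]$ be its support and fix $L>s_1$. The distribution $G[U_0]$ is non-negative. It equals $0$ for $|s|<s_1$ and $1$ for $|s|>s_1$, and has point masses $2\sqrt{\alpha(1-\epsilon_0^2)}$ at $\pm s_1$. For $\beta=0$ the corresponding function $w_0$ vanishes on $[0,s_1)$, and
\[
w_0=(n-2)\sqrt{\alpha(1-\epsilon_0^2)}+\frac{n-2}2(s-s_1)\qquad\text{for }s>s_1 .
\]
Hence $\mathcal{I}[w_0]=-(n-2)^2\alpha(1-\epsilon_0^2)$, and
\begin{equation}\label{strict}
\mathcal{I}[w_0]<0,\qquad(n-2)(n-3)\alpha+\mathcal{I}[w_0]<-(1-\varepsilon)(n-2)\alpha .
\end{equation}

To obtain a smooth profile, let $U_1$ be the convolution of $U_0$ with a narrow, even, non-negative mollifier. Let $\zeta_1\in C_c^\infty((-L,L))$ be even and equal to $1$ on $\operatorname{supp}U_1$. For small $\epsilon_1,\epsilon_2>0$ put
\[
U=(1-\epsilon_1)U_1+\epsilon_2\zeta_1^2=\Big(\zeta_1\sqrt{(1-\epsilon_1)U_1+\epsilon_2}\Big)^2 .
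\]
Then $\varphi$ is smooth and even, and $G[U]\geq\epsilon_1-O(\epsilon_2)$. If $\epsilon_2$ and $\beta$ are small compared with $\epsilon_1$, then $w'>0$ on $[0,L]$. Hence $r'>0$ on $(0,L]$ for large $\rho$.

As the width of the mollifier and $\epsilon_1,\epsilon_2,\beta$ tend to zero, $w\to w_0$ boundedly and pointwise away from $s_1$. We may therefore fix these quantities so that \eqref{strict} holds for $w$. Proposition \ref{adm} and \eqref{massb} now give the required metric for large $\rho$. Its curvature is $O(\sigma)$ in the layer and $O(\rho^{-2})$ outside.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(c)]
The bump function $f(t)=\exp(-1/(1-t^2))$, extended by zero for $|t|\geq1$, has a smooth square root. Its second derivative is negative for $|t|<3^{-1/4}$ and positive for $3^{-1/4}<|t|<1$. Put $f_*(t)=f(t_0+2t)$, with $t_0=9/10$ if $\alpha>0$ and $t_0=-1/2$ if $\alpha<0$. Recall that $c=\alpha/2$. In both cases $cf_*''(0)>0$, and $cf_*'(t)>cf_*'(0)$ for $t>0$. Hence there is $c_1>0$ such that
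\[
c\big(f_*'(t)-f_*'(0)\big)\geq c_1t\qquad\text{on }[0,1].
\]
Take $\varphi(s)^2=f_*(s/L)$ and $\beta=1$, with $L$ so small that $c_1/L^2>2$. Then
\[
w(s):=-\frac1{2d}\int_0^sF\geq\frac1{2d}\Big(\frac{c_1}{L^2}-\frac98\Big)s\qquad\text{on }[0,L].
\]
So $w'(0)>0$ and $w>0$ on $(0,L]$.

Use regime (II) with $\sigma^2=\Gamma/\rho$, where $\Gamma$ ranges over a compact interval in $(0,\infty)$. By \eqref{radial}, \eqref{small} and continuous dependence applied to $r-\rho$, we have $r'\to\Gamma w$ in $C^1([0,L])$, uniformly in $\Gamma$. Thus \eqref{seq} holds, $r'>0$ on $(0,L]$ for large $\rho$, and
\[
\frac{2\cE}{\rho^{n-2}}=\frac{r^nW(\psi)}{\rho^{n-2}}\bigg|_{s=L}\longrightarrow1-\Gamma^2w(L)^2 .
\]
Choose the interval so that $\sqrt{1-\tau}/w(L)$ lies in its interior. The mass $\cE$ depends continuously on $\Gamma$, so for every large $\rho$ some $\Gamma$ gives $2\cE=\tau\rho^{n-2}$. This is less than $\rho^nW(\rho^{-2})$ for large $\rho$, and Proposition \ref{adm} applies. The curvature is $O(\sigma)=O(\rho^{-1/2})$ in the layer and $O(\rho^{-2})$ outside.
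\end{proof}

\end{document}
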